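# THE GAUSSIAN DISTRIBUTION OF PROFILES AND DISTANCE COUNTS IN RANDOM DIGITAL SEARCH TREES

Claude

*Autonomous unpublished manuscript*

We study how many keys of a random *digital search tree* lie at a given distance from the root, and from each other. The keys are independent, but their letters may be biased, dependent and nonstationary. Under a mild condition on the source, every sum of bounded weights over the occupied nodes obeys a Berry–Esseen bound of the optimal order, the reciprocal of its standard deviation. When the conditional letter probabilities are bounded below, it follows that the external profile is asymptotically normal exactly when its mean tends to infinity. We also obtain normal limits for the Wiener index and for the empirical distribution of distances, and a conditional normal limit for the profile of binary search trees. The proofs follow the single node that is lost when one key is left out.

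**1. Introduction.** Text, network addresses and genetic sequences are all words, and a standard way to store words is a tree that branches on their successive letters. The classical designs are the trie, the PATRICIA trie and the digital search tree of Coffman and Eve [8]. The last is also the dictionary grown by the Lempel–Ziv compressor. In each of them the cost of a search is a distance in the tree.

Christophi and Mahmoud [7] showed that the distance between two random keys of an unbiased trie has bounded variance and a law that oscillates forever. They asked what happens for biased data, and they pointed to DNA and to the Wiener index (the sum of all distances) as applications. Aguech, Lasmar and Mahmoud then treated biased coin flips, for digital search trees [1] and for tries [2]. All these laws are averaged over the tree. To describe the one tree that has actually been built, one must count the nodes, or pairs of nodes, at each distance. The counts by distance from the root form the *profile*, from which the path length, height and width can all be read.

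For memoryless sources, limit laws for the profile are known in tries [25] and in biased PATRICIA tries [24]. Digital search trees have been harder, because each node holds back a key, which adds a derivative to the functional equations. For unbiased bits, the mean profile goes back to [22, 23]. Drmota, Fuchs, Hwang and Neininger [13] found the variance, and their extended abstract [12] describes a limit law for that case. For biased bits, Drmota and Szpankowski [14] found the mean, and Kazemi and Vahidi-Asl [21] studied the variance. As far as we know, no limit law has been obtained for any biased source, with or without memory. The general theories in [18, 19] are aimed at fringe subtrees rather than single levels. For the Wiener index, Fuchs and Lee [17] proved a normal limit in unbiased digital search trees.

We find the limit law of the profile, for all these sources and at every level where its variance diverges, as a case of one inequality. Suppose that lengthening a prefix by $\ell$ letters always at least halves its probability. Give each word a weight in $[0,1]$, and let $X$ be the total weight of the occupied nodes. Our main result is that

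$$\sup_x\left|\mathbf{Pr}\left(\frac{X-\mathbf E X}{\sqrt{\mathbf{Var}\,X}}\le x\right)-\Phi(x)\right|\le \frac{C\ell^2}{\sqrt{\mathbf{Var}\,X}},$$

where $C$ is an absolute constant. The weights, the source and the number of keys are otherwise arbitrary. If the weights vanish beyond level $k$, the bound holds with $\ell=k+1$ for every source whatsoever.

Let $B_{n,k}$ be the number of external nodes at level $k$ after $n$ insertions. When the conditional letter probabilities are bounded below, we also show that

$$c\,\mathbf E B_{n,k}-C\le \mathbf{Var}\,B_{n,k}\le C\,\mathbf E B_{n,k},$$

with constants depending only on that lower bound. So $B_{n,k}$ is asymptotically normal if and only if $\mathbf EB_{n,k}\to\infty$. For the same sources, the Wiener index is asymptotically normal.

Several ingredients are borrowed. Independent waiting times along a branch appear in [3, 9]. The comparison of two trees that differ in one node is in the spirit of the growth model of Diaconis and Fulton [11], and martingales for linear statistics of that model are used in [20]. We apply Stein's method through a covariance identity, following Chatterjee [4], together with a standard smoothing argument [6]. The new ingredient is a contraction estimate for the motion of the extra node (Lemma 3). It controls both the variance and every error term in Stein's method.

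Section 2 defines the tree and the sources. Section 3 finds the variance and the distribution of a weighted sum. Section 4 applies these results to profiles, distances and binary search trees, and Section 5 discusses their scope. Two computations are deferred to Appendixes A and B.

**2. Digital search trees.** Let $\mathcal A$ be a finite or countable alphabet with at least two letters. A *key* is an infinite word and a *node* is a finite word. The root $o$ is the empty word. A node $w$ has level $|w|$, children $wa$ for $a\in\mathcal A$, and parent $w^-$.

Keys are inserted in turn, and the $j$th is stored at its shortest unoccupied prefix $V_j$. The tree is $T_n=\{V_1,\dots,V_n\}$. An unoccupied node whose proper prefixes are all occupied is *external*, and $\partial T_n$ is the set of external nodes. The *internal profile* $I_{n,k}$ and the *external profile* $B_{n,k}$ count the nodes of $T_n$ and of $\partial T_n$ at level $k$.

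For example, the binary keys

$$0110\ldots,\qquad 1011\ldots,\qquad 0010\ldots,\qquad 0001\ldots,\qquad 0101\ldots$$

occupy $o,\ 1,\ 0,\ 00,\ 01$, in that order. Here $I_{5,2}=B_{5,2}=2$ and $B_{5,3}=4$. The second and fourth keys are at distance 3.

A *source* is any probability measure on infinite words, and the keys are drawn from it independently. Let $p_w$ be the probability that a key begins with $w$. Nodes with $p_w=0$ are discarded. If $\mathcal F_j$ is generated by the first $j$ keys, then

$$\mathbf{Pr}(V_j=w\mid\mathcal F_{j-1})=p_w\mathbf 1\{w\in\partial T_{j-1}\}.\tag{1}$$

Let $\tau_w$ be the time at which $w$ becomes occupied, and let $G_w$ be geometric on $\{1,2,\dots\}$ with success probability $p_w$. By (1), $\tau_w-\tau_{w^-}$ is independent of $\tau_{w^-}$ and is distributed as $G_w$.

A source is *$\ell$-regular* if $p_w\le p_v/2$ whenever $w$ lies $\ell$ levels below its ancestor $v$. Every irreducible finite Markov source of positive entropy is $\ell$-regular for some $\ell$. For an $\ell$-regular source and any $y>0$,

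$$\text{each branch has at most }\ell\text{ nodes with }y<p_w\le2y.\tag{2}$$

In particular, the whole tree has at most $\ell$ nodes with $p_w>1/2$, since these lie on one branch.

A source is *$\delta$-positive* if $p_{wa}\ge\delta p_w$ for all $w$ and $a$. Then $|\mathcal A|\le1/\delta$ and $p_{wa}\le(1-\delta)p_w$, so the source is $\lceil1/\delta\rceil$-regular. On a finite alphabet, this class includes all memoryless sources and all Markov sources, of any order, whose probabilities are positive.

For a bounded function $f$ on the nodes, the *linear statistic* of $f$ is

$$X_f(n)=\sum_{w\in T_n}f(w).$$

We write $\mathrm{sd}$ for standard deviation. We write $d_K(X)$ for the Kolmogorov distance between $(X-\mathbf EX)/\mathrm{sd}(X)$ and the standard normal law, with $d_K(X)=1$ if $X$ is constant. *Asymptotically normal* means $d_K\to0$. Positive constants $c,C$ are absolute in Section 3 and Appendix A. Elsewhere they may depend on $\delta$.

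**3. Linear statistics of the tree.** Fix $n$, an $\ell$-regular source and a bounded function $f$. Put

$$X=X_f(n),\qquad \sigma=\mathrm{sd}(X),\qquad b=\sup f-\inf f,\qquad \lambda=\mathbf Ef(V_n).$$

3.1. *Leaving out one key.* Let $Q$ be the Markov kernel on the nodes given by

$$Q(w,wa)=p_{wa},\qquad Q(w,w)=1-p_w.$$

LEMMA 1. *For $i\ge j$, the tree built from the first $i$ keys with the $j$th left out is $T_i$ minus one leaf $\xi^j_i$, and $\xi_j^j=V_j$. For $i>j$, we have $\xi_i^j=V_i$ if the $i$th key begins with $\xi^j_{i-1}$, and $\xi^j_i=\xi^j_{i-1}$ otherwise. The sequence $(\xi^j_i)_{i\ge j}$ is an $(\mathcal F_i)$-Markov chain with kernel $Q$.*

PROOF. Suppose the two trees differ by the leaf $w$. A key that does not begin with $w$ is stored at the same node in both. A key that begins with $wa$ is stored at $w$ in the smaller tree and at $wa$ in the larger one. The second case has probability $p_{wa}$. □

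Thus

$$X-f(\xi^j_n)\ \text{ does not depend on the $j$th key.}\tag{3}$$

Taking $j=1$ gives $\mathbf EX_f(n)-\mathbf EX_f(n-1)=Q^{n-1}f(o)$. Hence $V_n$ has law $Q^{n-1}(o,\cdot)$, for every $n$.

By (3), the martingale differences $d_j=\mathbf E[X\mid\mathcal F_j]-\mathbf E[X\mid\mathcal F_{j-1}]$ are

$$d_j=h(j,V_j)-m_j,\quad\text{where}\quad h(j,w)=Q^{n-j}f(w),\quad m_j=\mathbf E[h(j,V_j)\mid\mathcal F_{j-1}].\tag{4}$$

Note that $|d_j|\le b$ and $\mathbf Em_j=\lambda$.

LEMMA 2. *We have $\sum_{j\le n}\mathbf{Var}\,m_j\le C\ell^2b^2$.*

PROOF. Run the chain $Q$ from the root. Given the branch it follows, its holding times are geometric. By (2) and Minkowski's inequality, the total time it spends at nodes with $p_w>x$ has $L^3$ norm at most $\sum_{i\ge0}C\ell/(2^ix)$. Hence

$$\mathbf{Pr}(p_{V_j}>x)\le\Big(\frac{C\ell}{jx}\Big)^3,\qquad\text{and so}\qquad \mathbf Ep_{V_j}^2\le \frac{C\ell^2}{j^2}.$$

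Put $A=Q-I$ and $M_jF=\sum_{w\in\partial T_j}p_wF(w)$. Occupying a node $v$ changes this sum by $AF(v)$. Therefore

$$M_jF=F(o)+X_{AF}(j),\qquad \mathbf E[M_jF\mid\mathcal F_{j-1}]=M_{j-1}QF.$$

It follows that $m_j=M_{j-1}Q^{n-j}f$ is a martingale, and that $m_n=f(o)+X_{Af}(n-1)$. We may assume $n\ge2$. Apply (4) to this last statistic, and use Jensen's inequality and $|Af(w)|\le bp_w$:

$$\mathbf{Var}\,m_j\le\mathbf{Var}\,m_n\le\sum_{i<n}\mathbf E\big(Q^{n-1-i}Af(V_i)\big)^2\le(n-1)\,\mathbf E\big(Af(V_{n-1})\big)^2\le\frac{C\ell^2b^2}{n}.\qquad\square$$

3.2. *The contraction.* Consider bounded functions $g(j,w)$ of a time $j\ge1$ and a node $w$ that vanish for $j>n$. We extend $h$ by zero in this way. Set

$$\|g\|_w^2=\mathbf Eg(\tau_w,w)^2,\qquad\|g\|^2=\sum_w\|g\|_w^2=\sum_{j\le n}\mathbf Eg(j,V_j)^2.$$

Define two operators by

$$Sg(j,w)=\mathbf Eg(j+G_w,w),\qquad Jg(j,w)=\sum_a\frac{p_{wa}}{p_w}\,\mathbf Eg(j+G_w,wa).$$

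If the chain $Q$ starts from $w$ at time $j$, then $J^ig(j,w)$ is the mean of $g$ at the time and place of its $i$th jump. In particular $J^n=0$.

LEMMA 3. *We have $\|Jg\|\le\|g\|$ and $\big\|\sum_{i\ge0}J^ig\big\|\le20\ell\|g\|$.*

PROOF. Fix an edge from $w$ to $wa$, and write $p=p_w$, $q=p_{wa}$ and $r=q/p$. By the Cauchy–Schwarz inequality,

$$\big(\mathbf Eg(j+G_w,wa)\big)^2\le\chi\,\mathbf Eg(j+G_{wa},wa)^2,\qquad \chi=\sum_{x\ge1}\frac{\mathbf{Pr}(G_w=x)^2}{\mathbf{Pr}(G_{wa}=x)}.$$

For $q<1$, summing the geometric series gives

$$r\chi=\frac{1-q}{(1-q)+(1-r)(1-p)}\le\theta_{wa}:=\frac1{1+(1-r)(1-p)}.$$

For $q=1$ we may take $\chi=1$, and the same bound holds. Now average over $j=\tau_w$. Since $\tau_w+G_{wa}$ has the law of $\tau_{wa}$, Minkowski's inequality gives

$$\|Jg\|_w\le\sum_a\Big(\frac{p_{wa}}{p_w}\,\theta_{wa}\Big)^{1/2}\|g\|_{wa}.$$

Let $\Theta_i$ be the supremum of the product of the $\theta$'s along a downward path of $i$ edges. Iterate the last inequality and apply Cauchy–Schwarz. With $w$ running over the nodes $i$ levels below $v$,

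$$\|J^ig\|_v^2\le\Theta_i\Big(\sum_w\frac{p_w}{p_v}\Big)\sum_w\|g\|_w^2=\Theta_i\sum_w\|g\|_w^2.$$

Summing over $v$ gives $\|J^ig\|^2\le\Theta_i\|g\|^2$, and clearly $\Theta_i\le1$.

On a path of $2\ell$ edges, the last $\ell$ edges start at nodes with $p\le1/2$, and their ratios satisfy $\prod r\le1/2$. For these edges

$$\prod\Big(1+\frac{1-r}2\Big)\ge1+\frac12\sum(1-r)\ge1+\frac12\Big(1-\prod r\Big)\ge\frac54.$$

So $\Theta_{2\ell}\le4/5$. The norms of the $J^i$ therefore sum to at most $2\ell/(1-\sqrt{4/5})<20\ell$. □

We next allow a weight to depend on the time of occupation. Write $g_j=g(j,\cdot)$, and put

$$Y_g=\sum_{j\le n}g(j,V_j),\qquad H(j,\cdot)=\sum_{i\ge j}Q^{i-j}(g_i-g_{i+1}).$$

LEMMA 4. *We have*

$$\tfrac12\|g-Sg\|\le\|H\|\le20\ell\|g-Sg\|\tag{5}$$

*and*

$$\mathrm{sd}(Y_g)\le C\ell\big(\|g\|+\sqrt\ell\,\sup|g|\big).\tag{6}$$

PROOF. The definition gives $H_j=g_j-g_{j+1}+QH_{j+1}$. For $E=H-g$ this reads

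$$E(j,w)=(1-p_w)E(j+1,w)+\sum_ap_{wa}H(j+1,wa)-p_wg(j+1,w).$$

Iterating in $j$ yields $E=JH-Sg$, that is, $(I-J)H=g-Sg$. Lemma 3 now gives (5).

Since $Y_g=\sum_{i\le n}X_{g_i-g_{i+1}}(i)$, formula (4) shows that the martingale differences of $Y_g$ are the variables $H(j,V_j)$ minus their conditional means. Hence $\mathrm{sd}(Y_g)\le\|H\|$, and it remains to bound $\|Sg\|$.

Let $p=p_w\le1/2$. The decomposition of $\tau_w$ in Section 2 gives $\mathbf{Pr}(\tau_w=j+x)\ge(1-p)^x\,\mathbf{Pr}(\tau_w=j)$. By Minkowski's inequality,

$$\|Sg\|_w\le\sum_{x\ge1}p(1-p)^{x-1}(1-p)^{-x/2}\|g\|_w\le(1+\sqrt2)\|g\|_w.$$

At each of the remaining nodes, of which there are at most $\ell$, use $\|Sg\|_w\le\sup|g|$. □

3.3. *The variance.* Take $g(j,w)=f(w)\mathbf 1\{j\le n\}$. Then $H=h$, and $(g-Sg)(j,w)=f(w)(1-p_w)^{n-j}$ for $j\le n$. Define

$$u_w=\mathbf E\big[(1-p_w)^{2(n-\tau_w)};\ \tau_w\le n\big].$$

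In this notation (5) becomes

$$\frac14\sum_wf(w)^2u_w\le\|h\|^2\le400\ell^2\sum_wf(w)^2u_w.\tag{7}$$

THEOREM 1. *For an $\ell$-regular source, let $s^2=\sum_{j\le n}\mathbf{Var}\big(Q^{n-j}f(V_j)\big)$. Then*

$$s^2-C\ell^2b^2\le\mathbf{Var}\,X_f(n)\le s^2,$$

*and, for every real $z$,*

$$\frac14\sum_w(f(w)-\lambda)^2u_w\le s^2\le400\ell^2\sum_w(f(w)-z)^2u_w.$$

PROOF. By (4), $\sigma^2=s^2-\sum_j\mathbf{Var}\,m_j$, so Lemma 2 gives the first claim. Also $s\le\|h\|$, with equality when $\lambda=0$. Apply (7) to $f-\lambda$ and to $f-z$. □

3.4. *The Gaussian distribution.* We need one more variance estimate.

LEMMA 5. *Let $a(j,w)$ be a function as in Section 3.2, let $\varphi$ be a function on the nodes, and suppose $|a|,|\varphi|\le b$. Then*

$$\mathrm{sd}\Big(\sum_{j\le n}a(j,V_j)\,\varphi(\xi^j_n)\Big)\le C\ell b\big(\|a\|+\sqrt\ell\,b\big).$$

PROOF. See Appendix A. □

THEOREM 2. *For every $\ell$-regular source, every $n$ and every bounded $f$ with $\sigma>0$,*

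$$d_K\big(X_f(n)\big)\le\frac{C\ell^2(\sup f-\inf f)}{\sigma}.$$

*If $f$ takes only the values 0 and 1, put $t=\lfloor\mathbf EX-\sigma^2\rfloor$. Then the total variation distance between $X-t$ and the Poisson law with the same mean is at most $C\ell^2/\sigma$.*

PROOF. Shift and scale $f$ so that $\lambda=0$ and $\sigma=1$. Then $|f|,|h|\le b$. We may assume $\ell^2b\le1$, so Theorem 1 gives $\|h\|^2=1+O(\ell^2b^2)\le C$. Put

$$Z=X-\mathbf EX,\qquad D_j=f(\xi^j_n),\qquad\Sigma=\sum_jh(j,V_j)D_j,\qquad\Sigma^*=\sum_j|h(j,V_j)D_j|.$$

Let $h^*(j,\cdot)=Q^{n-j}|f|$. Applying (7) to both $|f|$ and $f$ gives $\|h^*\|\le40\ell\|h\|\le C\ell$. Moreover,

$$\mathbf E[D_j\mid\mathcal F_j]=h(j,V_j),\qquad \mathbf E[|D_j|\mid\mathcal F_j]=h^*(j,V_j).$$

Thus $\mathbf E\Sigma=\|h\|^2$. Lemmas 2 and 5 and the Cauchy–Schwarz inequality now give

$$\mathbf E|\Sigma-1|\le C\ell b,\qquad\mathbf E\Sigma^*\le C\ell,\qquad\mathrm{sd}(\Sigma^*)\le C\ell b,\qquad\sum_j\mathbf E|m_jD_j|\le C\ell^2b.\tag{8}$$

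The variable $d_j$ has mean zero given all keys other than the $j$th. By (3), for every bounded $F$,

$$\mathbf E[ZF(Z)]=\sum_j\mathbf E\big[d_j\big(F(Z)-F(Z-D_j)\big)\big].\tag{9}$$

Fix $z\in\mathbb R$ and $\varepsilon\ge b$. Let $\psi$ equal 1 on $(-\infty,z]$, equal 0 on $[z+\varepsilon,\infty)$, and be linear in between. With $\mathcal N$ standard normal, the Stein equation

$$F'(x)-xF(x)=\psi(x)-\mathbf E\psi(\mathcal N)$$

has a solution with $|F|,|F'|\le2$ [6, Lemma 2.4]. The equation itself shows that, for $|y|\le b$,

$$|F'(x+y)-F'(x)|\le2b(1+|x|)+\frac b\varepsilon\,\mathbf 1\{|x-z|\le2\varepsilon\}.$$

Substitute $d_j=h(j,V_j)-m_j$ in (9), and expand $F(Z)-F(Z-D_j)$ to first order in the terms containing $h$. We obtain

$$|\mathbf E\psi(Z)-\mathbf E\psi(\mathcal N)|\le2\mathbf E|\Sigma-1|+2\sum_j\mathbf E|m_jD_j|+2b\,\mathbf E[\Sigma^*(1+|Z|)]+\frac b\varepsilon\,\mathbf E[\Sigma^*;\,|Z-z|\le2\varepsilon].$$

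Write $\rho=d_K(X)$. Since $\mathbf{Pr}(|Z-z|\le2\varepsilon)\le2\rho+2\varepsilon$, the last expectation is at most $(2\rho+2\varepsilon)\mathbf E\Sigma^*+\mathrm{sd}(\Sigma^*)$. Replacing $\psi$ by the indicator of a half-line costs at most $\varepsilon$. By (8), there is an absolute constant $C_1\ge1$ with

$$\rho\le\varepsilon+C\ell^2b+\frac{C_1\ell b}{\varepsilon}(\rho+\varepsilon).$$

Choosing $\varepsilon=2C_1\ell b$ gives $\rho\le C\ell^2b$. This is the first claim.

For the second claim, return to the original $f$, so that $D_j\in\{0,1\}$. We may assume $\sigma\ge\ell^2$. Put

$$\Sigma_0=\sum_jd_jD_j=\sum_jd_j(D_j-\lambda)+\lambda(X-\mathbf EX).$$

Undoing the scaling in (8) shows that $\mathbf E|\Sigma_0-\sigma^2|\le C\ell^2\sigma$. Let $N=X-t$ and $\nu=\mathbf EN\in[\sigma^2,\sigma^2+1)$.

For a set $E$ of integers, the Stein–Chen equation

$$\nu F(y+1)-yF(y)=\mathbf 1_E(y)-\mathbf{Pr}(\mathrm{Poisson}(\nu)\in E),\qquad y\ge0,$$

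has a bounded solution that vanishes for $y\le0$ and satisfies $|F(y+1)-F(y)|\le1/\nu$ [26, Lemma 1.1.1]. Write $\nabla=F(N+1)-F(N)$. Since $D_j\in\{0,1\}$, identity (9) gives exactly

$$\mathbf E[(N-\nu)F(N+1)]=\mathbf E[\Sigma_0\nabla].$$

Therefore

$$\big|\mathbf E[\nu F(N+1)-NF(N)]\big|=\big|\mathbf E[(N-\Sigma_0)\nabla]\big|\le\frac{\sigma+1+C\ell^2\sigma}{\nu}\le\frac{C\ell^2}\sigma.$$

The remaining error is at most $\mathbf{Pr}(N<0)$, which is at most $\sigma^{-2}$ by Chebyshev's inequality. □

COROLLARY 1. *For an arbitrary source, if $f(w)=0$ whenever $|w|>k$, then Theorem 2 holds with $\ell=k+1$.*

PROOF. Replace all letters after the $k$th by independent fair choices between two fixed letters. Levels $0,\dots,k$ of the tree are unchanged, and the new source is $(k+1)$-regular. □

**4. Profiles and distances.** In Sections 4.1 and 4.2 the source is $\delta$-positive. Write $\pi_w=\mathbf{Pr}(w\in T_n)$. Each node then has a bounded number of neighbors, so Theorem 1 gives

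$$\mathbf{Var}\,X_f(n)\ge c\sum_{w\ne o}\min(u_w,u_{w^-})\big(f(w)-f(w^-)\big)^2-Cb^2.\tag{10}$$

4.1. *The profile.* We first compare the weights $u_w$ with more familiar quantities. The notation $x\asymp y$ means $cy\le x\le Cy$.

LEMMA 6. *For $n\ge n_0(\delta)$ and $w\ne o$,*

$$u_w\asymp\pi_w(1-\pi_w),\qquad\mathbf{Pr}(w\in\partial T_n)\asymp u_w+u_{w^-}.$$

*Moreover, $w$ has a parent or child $w'$ with $u_{w'}\ge cu_w$.*

PROOF. See Appendix B. □

THEOREM 3. *For a $\delta$-positive source, all $n\ge n_0(\delta)$ and all $k\ge1$,*

$$c\,\mathbf EB_{n,k}-C\le\mathbf{Var}\,B_{n,k}\le C\,\mathbf EB_{n,k},\qquad d_K(B_{n,k})\le\frac C{\sqrt{\mathbf EB_{n,k}}}.$$

*Along any sequence $k=k(n)$, the profile $B_{n,k}$ is asymptotically normal if and only if $\mathbf EB_{n,k}\to\infty$. In that case the order of the bound on $d_K$ cannot be improved.*

*The same statements hold for $I_{n,k}$, with $\mathbf EB_{n,k}$ replaced by $\nu_{n,k}=\sum_{|w|=k}\pi_w(1-\pi_w)$. In addition, $I_{n,k}$ is within $C/\sqrt{\nu_{n,k}}$ of a translated Poisson law in total variation.*

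PROOF. Both $I_{n,k}$ and $B_{n,k}=|\mathcal A|\,I_{n,k-1}-I_{n,k}$ are linear statistics with $b\le C$. Let $U_k=\sum_{|w|=k}u_w$. Lemma 6 gives

$$\nu_{n,k}\asymp U_k,\qquad \mathbf EB_{n,k}\asymp U_{k-1}+U_k.$$

The upper bounds on the variances follow from Theorem 1 with $z=0$.

For either statistic, $f$ changes by at least 1 across every edge that meets its support. For each $w\ne o$ in the support, keep in (10) the edge joining $w$ to the neighbor $w'$ of Lemma 6. Each edge is kept at most twice, and $u_o=0$. This gives the lower bounds on the variances. Theorem 2 then gives the bounds on $d_K$ and on the total variation distance.

Finally, the distribution function of an integer-valued variable is constant on a unit interval containing its mean. Hence $d_K\ge c\min(1,1/\sigma)$, which proves both necessity and optimality. □

For independent bits with probabilities $p<1/2$ and $1-p$, the mean of $B_{n,k}$ grows like a positive power of $n$ when $k/\ln n$ stays in a compact subset of

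$$\left(\frac1{\ln(1/p)},\ \frac1{\ln(1/(1-p))}\right);$$

see [14]. Theorem 3 covers this whole range. It also covers the levels near both ends, for as long as the mean diverges.

4.2. *Distances between keys.* Let $\Delta_n$ be the distance between two distinct keys chosen uniformly from $T_n$. Let $\kappa$ be a function on the nonnegative integers, possibly depending on $n$. Assume that $\kappa(0)=0$ and that the increments $\kappa'(d)=\kappa(d)-\kappa(d-1)$ lie in $[0,1]$, and set $\kappa'(0)=0$. Define

$$\Gamma_n=\sum_{\{v,w\}\subset T_n}\kappa(\mathrm{dist}(v,w)).$$

THEOREM 4. *Let the source be $\delta$-positive, and suppose that $\mathbf E\kappa'(\Delta_n)\ge(\ln n)^{-\beta}$ for a fixed $\beta\in(0,1)$. Then*

$$\mathbf{Var}\,\Gamma_n=n^{3+o(1)},\qquad d_K(\Gamma_n)\le n^{-1/2+o(1)}.$$

*This applies to the Wiener index. It also applies to the number of pairs at distance at least $d$, whenever $\mathbf{Pr}(\Delta_n=d)\ge(\ln n)^{-\beta}$.*

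PROOF. Put $t=\lceil22\delta^{-1}\ln n\rceil$. A node beyond level $t$ can be occupied only if two keys share $t$ letters. This has probability at most $n^2(1-\delta)^t\le n^{-20}$, whereas $\Gamma_n\le n^3$. We may therefore replace the summand by

$$K(v,w)=\kappa(\mathrm{dist}(v,w))\,\mathbf 1\{|v|,|w|\le t\}.$$

This kernel lies in $[0,2t]$, vanishes on the diagonal, and involves only $n^{O(1)}$ nodes.

With $y_w=\mathbf 1\{w\in T_n\}-\pi_w$, the statistic equals $X_f(n)+R$ plus a constant, where

$$f(v)=\sum_wK(v,w)\pi_w,\qquad R=\frac12\sum_{v,w}K(v,w)y_vy_w.$$

Here $b\le2tn$.

*The remainder.* Each $R_v=\sum_wK(v,w)y_w$ is a centered linear statistic whose martingale differences are at most $2t$. By Azuma's inequality and a union bound, $R^*=\max_v|R_v|$ has $L^q$ norm at most $n^{1/2+o(1)}$ for each fixed $q$.

Leaving out the $j$th key changes $R$ by $R_v$ with $v=\xi^j_n$. So the martingale differences of $R$ have $L^q$ norm at most $2\|R^*\|_q$. Burkholder's inequality and the bound $\sum_v|y_v|\le2n$ give

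$$\|R-\mathbf ER\|_q\le n^{1+o(1)},\qquad|\mathbf ER|\le n^{3/2+o(1)}.\tag{11}$$

*The linear part.* Define $K'$ from $\kappa'$ as $K$ was defined from $\kappa$, and put $\phi(v)=\sum_wK'(v,w)\pi_w\le n$. The second bound in (11), applied to $K'$, yields

$$\sum_v\pi_v\phi(v)=n(n-1)\,\mathbf E\kappa'(\Delta_n)+O(n^{3/2+o(1)}).$$

Let $\Lambda=(\ln n)^{(1+\beta)/2}$. By (2), the probabilities of the nodes with $y<p_v\le2y$ sum to at most $\ell$. Hence at most $Cn/\Lambda$ nodes have $np_v>\Lambda$, and they contribute $o(n^2(\ln n)^{-\beta})$ to the last sum. With $\mathcal V=\{v:|v|\le t,\ np_v\le\Lambda\}$, we conclude that

$$\sum_{v\in\mathcal V}\pi_v\phi(v)\ge n^{2-o(1)}.$$

Let $v\in\mathcal V$. For $w$ outside the subtree rooted at $v$, we have $K(v,w)-K(v^-,w)=K'(v,w)$. The subtree itself has expected size at most $\Lambda$. Thus

$$f(v)-f(v^-)\ge\phi(v)-2\Lambda.$$

Since $\Lambda=o(\ln n)$, we also have

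$$\min(u_v,u_{v^-})\ge\pi_v\Big(1-\frac{\Lambda}{\delta n}\Big)^{2n}=\pi_v\,n^{-o(1)}.$$

Now (10), the Cauchy–Schwarz inequality and $\sum_v\pi_v=n$ give $\mathbf{Var}\,X_f(n)\ge n^{3-o(1)}$. In the other direction, $\mathbf{Var}\,X_f(n)\le nb^2\le n^{3+o(1)}$.

Theorem 2 gives $d_K(X_f(n))\le n^{-1/2+o(1)}$. By (11), for every $\varepsilon>0$ we have $|R-\mathbf ER|\le n^{1+\varepsilon}$ outside an event of probability $O(1/n)$. Adding $R$ also changes the standard deviation by a relative amount of at most $n^{-1/2+o(1)}$. Both claims follow. The two examples are $\kappa(x)=x$ and $\kappa(x)=\mathbf 1\{x\ge d\}$. □

For independent bits, biased or not, $\mathbf{Var}\,\Delta_n=O(\ln n)$ [1]. By Chebyshev's inequality, the distances $d$ covered by Theorem 4 with $\beta=3/4$ then carry all but $o(1)$ of the law of $\Delta_n$.

4.3. *Binary search trees.* The shapes of a growing random binary search tree have the law of a binary digital search tree with a random source, whose ratios $p_{w0}/p_w$ are independent and uniform on $(0,1)$ [10, 15]. These ratios are the limiting proportions of the subtree sizes. Let $\mathcal S$ be the $\sigma$-field they generate. In general the profile of this tree has nonnormal limits [16]. Conditioning on $\mathcal S$ makes it Gaussian.

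COROLLARY 2. *In a random binary search tree, let $k/\ln n\to\alpha$, where $\alpha\ln(2e/\alpha)>1$, that is, $0.373\ldots<\alpha<4.311\ldots$. There is an $\varepsilon>0$ such that, with probability tending to one, the conditional law of $B_{n,k}$ given $\mathcal S$ satisfies $d_K\le n^{-\varepsilon}$.*

PROOF. By Corollary 1, it suffices to show that the conditional variance exceeds a positive power of $n$ with probability tending to one.

The level of $V_n$ is a sum of independent Bernoulli variables whose total variance diverges. Its point probabilities therefore tend to zero, and the conditional value of $\lambda$ tends to zero in probability. Apply Theorem 1 to the modified source of Corollary 1. With probability tending to one,

$$\mathbf{Var}(B_{n,k}\mid\mathcal S)\ge\frac18\sum_{|w|=k}u_w-Ck^2.$$

Let $N$ count the nodes of $T_n$ at level $k$ that are leaves of $T_{2n}$, in the original tree. Since $2(n-\tau_w)\le2n-\tau_w$, we have $\sum_{|w|=k}u_w\ge\mathbf E[N\mid\mathcal S]$.

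Put $n'=\lfloor n/2\rfloor$. Given $T_{n'}$, later keys are shared among its external nodes by a Pólya urn. A specified external node receives exactly one key up to time $n$, and no more up to time $2n$, with probability tending to $1/16$. For two specified nodes the probability tends to $1/256$.

The profile theorem of [5] implies that $\ln B_{n',k}/\ln n\to\alpha\ln(2e/\alpha)-1>0$ in probability. By Chebyshev's inequality, $N\ge B_{n',k}/20$ with probability tending to one. Finally, Markov's inequality gives $\mathbf E[N\mid\mathcal S]\ge N/\ln n$ with probability at least $1-1/\ln n$. □

**5. Discussion.** Periodic fluctuations like those in [7] occur in the mean and variance of the profile [13, 14]. Theorems 3 and 4 show that, in the ranges they cover, the fluctuations go no further. After standardization by the exact mean and variance, the counts have the same normal limit for every $\delta$-positive source, whatever its arithmetic properties or its memory.

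Because $f$ is arbitrary, joint limits need no separate argument. Take finitely many linear statistics with bounded weights and diverging variances. By the Cramér–Wold device, they are jointly asymptotically normal along any sequence on which their correlations converge. Bucket trees are covered as well, since a node that holds several keys is a path of nodes joined by forced letters.

The bound in Theorem 2 must depend on $\ell$. Let the first bit be fair, let an initial 1 be followed by $k-1$ forced zeros, and let all other bits be fair. With $2k+1$ keys, the number of occupied nodes among $1,10,\dots,10^{k-1}$ is $\min\{\mathrm{Bin}(2k,\frac12),k\}$. It has variance of order $k$ and an atom of mass at least $1/2$. So the best exponent of $\ell$ lies between $1/2$ and 2, and we have not determined it.

We have also not determined the limit laws at levels where the variance stays bounded. Nor does the method apply directly to PATRICIA tries or suffix trees, where a small change in the data can move many nodes.

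## APPENDIX A

**Proof of Lemma 5.** Write $a_j=a(j,V_j)$ and $\eta_i=Q^{n-i}\varphi$. For each $j$, the sequence $\eta_i(\xi^j_i)$, $j\le i\le n$, is a martingale that ends at $\varphi(\xi^j_n)$. Its increments are $\zeta_{ij}-\mathbf E[\zeta_{ij}\mid\mathcal F_{i-1}]$, where

$$\zeta_{ij}=\eta_i(\xi^j_i)-\eta_i(\xi^j_{i-1}).$$

Hence the sum in the lemma equals $Y_g+M$, where $g(j,w)=a(j,w)\eta_j(w)$ and

$$M=\sum_{i\le n}\sum_{j<i}a_j\big(\zeta_{ij}-\mathbf E[\zeta_{ij}\mid\mathcal F_{i-1}]\big).$$

Since $\|g\|\le b\|a\|$ and $|g|\le b^2$, inequality (6) gives the required bound for $Y_g$. The inner sums in $M$ are martingale differences, so

$$\mathbf EM^2\le\sum_{i\le n}\mathbf E\Big(\sum_{j<i}a_j\zeta_{ij}\Big)^2.\tag{12}$$

We first claim that

$$\mathbf E\Big[\sum_{i>j}\zeta_{ij}^2\,\Big|\,\mathcal F_j\Big]\le6\ell b^2.\tag{13}$$

If the chain is at a node with $p_w\le1/2$, then $\zeta_{ij}$ is nonzero with conditional probability at most $1/2$. Its conditional second moment is then at most twice its conditional variance. The expected sum of these variances is at most $b^2$. The chain also makes at most $\ell$ jumps from nodes with $p_w>1/2$, and each contributes at most $4b^2$. This proves (13).

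Now let $j\le j'<i$. At time $j'$, the chains $\xi^j$ and $\xi^{j'}$ are both at leaves of $T_{j'}$. If these leaves are equal, the chains coincide from then on. Otherwise the chains remain in disjoint subtrees and never jump at the same step, because a jump at step $i$ lands at $V_i$. Thus

$$\zeta_{ij}\zeta_{ij'}=\zeta_{ij'}^2\,\mathbf 1\{\xi^j_{j'}=V_{j'}\}.$$

By (12) and (13),

$$\mathbf EM^2\le12\ell b^2\,\mathbf E\sum_j|a_j|\sum_{j'\ge j}|a_{j'}|\,\mathbf 1\{\xi^j_{j'}=V_{j'}\}.$$

For $j'>j$, the indicator says that $\xi^j$ jumps at step $j'$. Given $\mathcal F_j$, the inner sum therefore has mean $\sum_{i\ge0}J^i|a|(j,V_j)$. The Cauchy–Schwarz inequality and Lemma 3 give $\mathbf EM^2\le240\ell^2b^2\|a\|^2$. □

## APPENDIX B

**Proof of Lemma 6.** Let $w\ne o$, and write $p=p_w$ and $e_w=\mathbf{Pr}(w\in\partial T_n)$. Note that $1-p\ge\delta$. The ancestor $i$ levels above $w$ has probability at least $p(1-\delta)^{-i}$. Therefore $\mathbf E\tau_w\le1/(\delta p)$. With $v$ running over the proper ancestors of $w$,

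$$\mathbf E(1-p)^{-\tau_{w^-}}=\prod_v\frac{p_v}{p_v-p}\le\prod_{i\ge1}\frac1{1-(1-\delta)^i}\le C.$$

Conditioning on $\tau_{w^-}$ gives

$$\mathbf{Pr}(\tau_{w^-}<j)\,p(1-p)^{j-1}\le\mathbf{Pr}(\tau_w=j)\le Cp(1-p)^{j-1},\tag{14}$$

$$\pi_{w^-}(1-p)^n\le e_w\le1-\pi_w\le C(1-p)^n.\tag{15}$$

Put $L=4/\delta$. If $np\ge L$, Markov's inequality gives $\mathbf{Pr}(\tau_w\le n/2)\ge1/2$. Insert (14) into the definition of $u_w$, keeping only the terms with $j>n/2$ for the lower bound. Together with (15), this yields

$$u_w\asymp\pi_w(1-\pi_w)\asymp e_w\asymp(1-p)^n\qquad(np\ge L).\tag{16}$$

If $np\le L/\delta^2$ and $n\ge n_0(\delta)$, then $(1-p)^{2n}\ge c$. The definitions then give

$$u_w\asymp\pi_w(1-\pi_w)\asymp\pi_w,\qquad e_w\asymp\pi_{w^-}\qquad(np\le L/\delta^2).\tag{17}$$

This proves the first assertion of the lemma.

Suppose that $np\ge L/\delta$. Then (16) applies to $w$, to its children, and to its parent unless the parent is the root, where $u_o=0$. Hence $u_{w^-}\le Cu_w$ and $u_{wa}\ge cu_w$, and so $e_w\asymp u_w+u_{w^-}$.

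Suppose instead that $np<L/\delta$. Then (17) applies to $w$ and to its parent. Hence $e_w\asymp u_{w^-}\ge cu_w$, and again $e_w\asymp u_w+u_{w^-}$. Take $w'$ to be a child in the first case and the parent in the second. □

## REFERENCES

[1] Aguech, R., Lasmar, N. and Mahmoud, H. (2006). Distances in random digital search trees. *Acta Inform.* **43** 243–264.

[2] Aguech, R., Lasmar, N. and Mahmoud, H. (2006). Limit distribution of distances in biased random tries. *J. Appl. Probab.* **43** 377–390.

[3] Aldous, D. and Shields, P. (1988). A diffusion limit for a class of randomly-growing binary trees. *Probab. Theory Related Fields* **79** 509–542.

[4] Chatterjee, S. (2008). A new method of normal approximation. *Ann. Probab.* **36** 1584–1610.

[5] Chauvin, B., Klein, T., Marckert, J.-F. and Rouault, A. (2005). Martingales and profile of binary search trees. *Electron. J. Probab.* **10** 420–435.

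[6] Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.

[7] Christophi, C. A. and Mahmoud, H. M. (2005). The oscillatory distribution of distances in random tries. *Ann. Appl. Probab.* **15** 1536–1564.

[8] Coffman, E. G. and Eve, J. (1970). File structures using hashing functions. *Comm. ACM* **13** 427–432.

[9] Dennert, F. and Grübel, R. (2007). Renewals for exponentially increasing lifetimes, with an application to digital search trees. *Ann. Appl. Probab.* **17** 676–687.

[10] Devroye, L. (1998). Universal limit laws for depths in random trees. *SIAM J. Comput.* **28** 409–432.

[11] Diaconis, P. and Fulton, W. (1991). A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. *Rend. Sem. Mat. Univ. Politec. Torino* **49** 95–119.

[12] Drmota, M., Fuchs, M., Hwang, H.-K. and Neininger, R. (2017). External profile of symmetric digital search trees (extended abstract). In *Proceedings of ANALCO 2017*. SIAM.

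[13] Drmota, M., Fuchs, M., Hwang, H.-K. and Neininger, R. (2021). Node profiles of symmetric digital search trees: Concentration properties. *Random Structures Algorithms* **58** 430–467.

[14] Drmota, M. and Szpankowski, W. (2011). The expected profile of digital search trees. *J. Combin. Theory Ser. A* **118** 1939–1965.

[15] Evans, S. N., Grübel, R. and Wakolbinger, A. (2012). Trickle-down processes and their boundaries. *Electron. J. Probab.* **17**.

[16] Fuchs, M., Hwang, H.-K. and Neininger, R. (2006). Profiles of random trees: Limit theorems for random recursive trees and binary search trees. *Algorithmica* **46** 367–407.

[17] Fuchs, M. and Lee, C.-K. (2015). The Wiener index of random digital trees. *SIAM J. Discrete Math.* **29** 586–614.

[18] Holmgren, C., Ischebeck, J. and Janson, S. (2026). Fringe subtrees of split trees and fractional split trees. arXiv:2603.21780.

[19] Janson, S. (2022). Central limit theorems for additive functionals and fringe trees in tries. *Electron. J. Probab.* **27**. arXiv:2003.02725.

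[20] Jerison, D., Levine, L. and Sheffield, S. (2014). Internal DLA and the Gaussian free field. *Duke Math. J.* **163** 267–308.

[21] Kazemi, R. and Vahidi-Asl, M. Q. (2011). The variance of the profile in digital search trees. *Discrete Math. Theor. Comput. Sci.* **13** 21–38.

[22] Konheim, A. G. and Newman, D. J. (1973). A note on growing binary trees. *Discrete Math.* **4** 57–63.

[23] Louchard, G. (1987). Exact and asymptotic distributions in digital and binary search trees. *RAIRO Inform. Théor. Appl.* **21** 479–495.

[24] Magner, A. and Szpankowski, W. (2018). Profiles of PATRICIA tries. *Algorithmica* **80** 331–397.

[25] Park, G., Hwang, H.-K., Nicodème, P. and Szpankowski, W. (2009). Profiles of tries. *SIAM J. Comput.* **38** 1821–1880.

[26] Barbour, A. D., Holst, L. and Janson, S. (1992). *Poisson Approximation*. Oxford Univ. Press.
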